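\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{introthm}{Theorem \ref{thm_main}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{An elementary proof of the lattice index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yamashita's lattice version of the Atiyah-Singer index theorem, for every closed integral affine manifold and every invertible self-adjoint symbol.
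The original proof depends on the algebraic index theorem of Nest and Tsygan.
Ours uses no index theorem.
We treat the lattice spacing as an additional coordinate, and obtain the index formula from Fourier series and Stokes' theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives an elementary and self-contained proof of the lattice index theorem of Mayuko Yamashita \cite{Y}, in its full generality.
The theorem counts the positive eigenvalues of an operator on a fine lattice in terms of the topology of its symbol.

The background is in lattice gauge theory, where the index of a Dirac operator on a flat torus is recovered by counting the positive eigenvalues of a finite matrix, the Wilson-Dirac operator.
This was justified analytically by Adams \cite{Adams}, and it is derived in \cite{Y} from the lattice index theorem.
Kubota \cite{Kubota} gave another proof using almost flat bundles.
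Aoki, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi \cite{AFFMOY} compared the lattice and continuum operators directly, and Furuta and Matsuo \cite{FM} have adapted that comparison to nonlocal operators on Riemannian manifolds.
These proofs concern operators of Wilson-Dirac type, while the theorem of \cite{Y} allows an arbitrary symbol.

We now state the theorem; the definitions are in Section \ref{sec_prelim}.
Let $B$ be a closed integral affine manifold of dimension $n$, and let $B_k \subset B$ be its lattice of spacing $1/k$.
The cotangent torus bundle $X = T^*B/(2\pi\Lambda^*)$ carries a symplectic form $\omega$.
Let $L$ be a prequantum line bundle on $X$ whose Bohr-Sommerfeld points are the lattice points.
Fourier expansion along the fibers turns a function $f \in M_N(C^\infty(X))$ into a block matrix $\phi^k(f)$ with rows and columns indexed by $B_k$.

\begin{introthm}[The lattice index theorem, \cite{Y}]
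If $f \in M_N(C^\infty(X))$ is self-adjoint and invertible, then for all sufficiently large $k$ the operator $\phi^k(f)$ is invertible, and
\begin{align*}
\rank E_{>0}(\phi^k(f))
= \pi_{X!}\left([L]^{\otimes k}\otimes [f]\right)
= \int_X ch(f)\, td(X)\, e^{k\omega/2\pi}.
\end{align*}
\end{introthm}

For $f = 1$ this is a count of lattice points, for which Hamilton, Karshon and Yoshida \cite{HKY} have given a direct proof.
For general $f$, the only proof we know of is the original one.
It expresses the rank as the trace of a projection for the Moyal-Weyl star product, and evaluates that trace by the algebraic index theorem \cite{NT, Fedosov}.
All the depth of the argument is in this last theorem.
Even its streamlined proof by Chen and Dolgushev \cite{CD} rests on the Lie algebra cohomology of matrices over the Weyl algebra.
So we ask: {\it Can the trace be computed by hand?}

It can, and the computation takes about a page.
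The idea is to regard the lattice spacing $h$ as a coordinate, and to extend the star product to differential forms which may contain $dh$.
The integral $\tau(\alpha) = \int_X \tr\alpha\wedge e^\omega$ then fails to be a trace, by a single explicit term (Lemma \ref{lem_comm}).
Suppose that $u \star u = 1$.
If $\tau$ were a trace, the usual proof of the homotopy invariance of Chern numbers would show that the series
$I_j(h) = \tau(u\star (du)^{\star 2j})$
are constant.
With the extra term, the same proof gives
\begin{align}\label{eq_intro}
\frac{dI_j}{dh} = \frac{\ii}{4}\, I_{j+1}.
\end{align}
Thus the Taylor coefficients of $I_0 = \tau(u)$ are multiples of the classical Chern numbers $I_j(0)$, and this is the index formula.

We need no cyclic homology, Lie algebra cohomology or elliptic operators, and no characteristic classes or normalized traces of star products.
Nor do we quote any lemma of \cite{Y} or of the preceding paper \cite{Ydq}.
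The three estimates on $\phi^k$ that we use are proved in Lemma \ref{lem_op}, and the norm convergence theorem of \cite{Ydq} is not among them.
Beyond calculus and Chern-Weil theory we quote only the cohomological formula for $\pi_{X!}$.
As in \cite{Y}, it serves to identify the two topological expressions in the theorem with each other.

The sources of the ideas are as follows.
The reduction of the rank to a formal trace is the one in \cite{Y}, in a shortened form, and the estimates of Lemma \ref{lem_op} were first obtained in \cite{Ydq, Y}.
The recursion \eqref{eq_intro} is an analogue of St\v{r}eda's formula \cite{Streda} and of its higher versions due to Prodan and Schulz-Baldes \cite[Chapter 5]{PSB}, in which the parameter is a magnetic field.
For noncommutative tori, the dependence of the trace on the deformation parameter was found by Elliott \cite{Elliott}.
Yashinski \cite{Yashinski} and Makoto Yamashita \cite{MakotoY} derived formulas of this kind from Getzler's Gauss-Manin connection in cyclic homology \cite{Getzler}.
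Our contribution is the derivation of \eqref{eq_intro} from Lemma \ref{lem_comm}, which requires no global coordinates or group action, and the resulting proof of the lattice index theorem.

Section \ref{sec_prelim} defines the two sides of the index formula, and Section \ref{sec_main} contains the whole proof.

\subsection{Conventions and notations}
\begin{itemize}
\item $E_{>0}(A)$ is the projection onto the sum of the positive eigenspaces of a self-adjoint matrix $A$.
\item We write $\tr$ for the trace on $M_N(\C)$, and $\Tr$ for the trace of an operator on the lattice.
\item For operators, $O(k^{-r})$ refers to the operator norm as $k\to\infty$. The symbol $O(k^{-\infty})$ means $O(k^{-r})$ for every $r$.
\item The integral of a form of mixed degree is the integral of its component of top degree.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

\subsection{The Bohr-Sommerfeld quantization}\label{subsec_BS}

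We recall the construction of \cite{Ydq, Y} in coordinates.
Let $B$ be a closed $n$-dimensional {\it integral affine manifold}.
This means that $B$ has an atlas with transition maps in $GL_n(\Z)\ltimes\Z^n$; the word {\it chart} will always refer to this structure.
Let $B_k$ be the set of points with coordinates in $\frac1k\Z^n$.
It has $O(k^n)$ elements.
The coordinate vector fields generate a bundle of lattices $\Lambda\subset TB$, and we put $X := T^*B/(2\pi\Lambda^*)$.
Over a chart, $X$ has coordinates $(x,\theta)\in\R^n\times(\R/2\pi\Z)^n$, and these change by
\begin{align}\label{eq_change}
(x,\theta)\mapsto (Ax+v,\ {}^t\!A^{-1}\theta), \qquad A\in GL_n(\Z),\ v\in\Z^n.
\end{align}
We put $\omega := \sum_i dx_i\wedge d\theta_i$ and orient $X$ by $\omega^n$.
Over a chart, a function $f\in M_N(C^\infty(X))$ has a Fourier expansion
\begin{align*}
f(x,\theta) = \sum_{m\in\Z^n}\hat f_m(x)\,e^{\ii\langle m,\theta\rangle}.
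\end{align*}
Under \eqref{eq_change} the frequency $m$ becomes $Am$, so it is intrinsically a tangent vector in $\Lambda_x$.

Let $L\to X$ be a hermitian line bundle with a unitary connection of curvature $-\ii\,\omega$.
As in \cite{Y}, we assume that for each $k$, the bundle $L^k$ has a nonzero parallel section on the fiber $X_b$ exactly when $b\in B_k$.
These sections form a line, which we norm by the Haar probability measure of $X_b$.
Let $\mathcal H_k$ be the direct sum of these lines over $b \in B_k$.
(The half-density factor of \cite{Y} is trivialized by the same measure.)

Over a convex chart $U$, the bundle $L$ is isomorphic to the trivial bundle with connection $d-\ii\langle x,d\theta\rangle$, uniquely up to a constant phase.
Indeed, the two differ by a flat line bundle whose $k$-th power has trivial holonomy whenever $U$ meets $B_k$, and this happens for two consecutive values of $k$.
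In this trivialization, the summand of $\mathcal H_k$ at $b\in U\cap B_k$ has the unit vector $\psi_b := e^{\ii k\langle b,\theta\rangle}$.

Fix an open covering $\mathcal U$ of $B$ by convex charts with convex pairwise intersections.

\begin{defn}[\cite{Ydq, Y}]
For $f\in M_N(C^\infty(X))$, let $\phi^k(f)$ be the operator on $\mathcal H_k\otimes\C^N$ with the following $N\times N$ blocks.
If $b,c\in B_k$ lie in a common $U\in\mathcal U$, then, in the coordinates and unit vectors given by $U$,
\begin{align*}
\phi^k(f)_{bc} := \hat f_{k(b-c)}\left(\frac{b+c}{2}\right).
\end{align*}
All other blocks are zero.
\end{defn}

The choice of $U$ does not matter, because the intersections are convex.
Clearly $\phi^k(1)=1$ and $\phi^k(f^*)=\phi^k(f)^*$.

\subsection{A review of the $K$-theory pushforward}

Let $f\in M_N(C^\infty(X))$ be self-adjoint and invertible.
Its class $[f]\in K^0(X)$ is that of the image of the smooth projection $p_0 := (1+f|f|^{-1})/2$.
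By Chern-Weil theory, its Chern character is represented by
\begin{align}\label{eq_ch}
ch(f) = \sum_{j=0}^n\frac{1}{j!}\left(\frac{\ii}{2\pi}\right)^j\tr\left(p_0(dp_0)^{2j}\right),
\end{align}
and that of $L$ by $e^{\omega/2\pi}$.
An almost complex structure compatible with $\omega$ gives $X$ a spin$^c$-structure.
The Thom isomorphism then defines the pushforward $\pi_{X!}\colon K^0(X)\to K^0(pt)=\Z$.
It is computed by the following purely topological formula.

\begin{fact}[\cite{AH}]\label{fact_AH}
For a closed almost complex manifold $X$ and $E\in K^0(X)$, we have $\pi_{X!}(E)=\int_X ch(E)\,td(X)$.
\end{fact}

In our case the vectors $\del/\del x_i$ span a Lagrangian subbundle of $TX$, which is flat by \eqref{eq_change}.
The complex vector bundle $TX$ is its complexification, so $td(X)=1$ in real cohomology.
Hence
\begin{align}\label{eq_top}
\pi_{X!}\left([L]^{\otimes k}\otimes[f]\right)
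=\int_X ch(f)\,td(X)\,e^{k\omega/2\pi}
=\int_X ch(f)\,e^{k\omega/2\pi}.
\end{align}

\begin{rem}
In \cite{Y} the middle integral is written as
\begin{align*}
(2\pi\ii)^{-n}\int_X ch(f)\,td(\omega)\,e^{\ii k\omega}.
\end{align*}
This is the same number, in the normalization where components of degree $2j$ are multiplied by $(2\pi\ii)^j$.
In that normalization $ch(f)$ is to be read as $\sum_j \frac{(-1)^j}{j!}\tr(p_0(dp_0)^{2j})$; the sign is dictated by Fact \ref{fact_AH}.
\end{rem}

\section{The lattice index theorem}\label{sec_main}

Let $B$, $X$, $L$ and $\phi^k$ be as in Subsection \ref{subsec_BS}, and let $N$ be any positive integer.

\begin{thm}[The lattice index theorem, \cite{Y}]\label{thm_main}
If $f \in M_N(C^\infty(X))$ is self-adjoint and invertible, then for all sufficiently large $k$ the operator $\phi^k(f)$ is invertible, and
\begin{align*}
\rank E_{>0}(\phi^k(f))
= \pi_{X!}\left([L]^{\otimes k}\otimes [f]\right)
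= \int_X ch(f)\, td(X)\, e^{k\omega/2\pi}.
\end{align*}
\end{thm}

We first compute with a formal variable $h$ in Subsections \ref{subsec_star} and \ref{subsec_trace}, and then put $h=1/k$.

\subsection{The star product of differential forms}\label{subsec_star}

Let $\A$ be the space of expressions
\begin{align*}
\alpha'+dh\wedge\alpha'', \qquad \alpha',\alpha''\in\Omega^*(X;M_N(\C))[[h]].
\end{align*}
These are the Taylor series at $h=0$ of matrix-valued forms on $X\times\R$, and we grade them by their degree $|\alpha|$ as forms.
On $\A$ we have the wedge product and the two operators
\begin{align*}
D := d+dh\wedge\frac{\del}{\del h}, \qquad
d_\theta := \sum_i d\theta_i\wedge\frac{\del}{\del\theta_i}.
\end{align*}
The second is globally defined by \eqref{eq_change}.

Over a chart, write $\alpha=\sum_{m\in\Z^n}\alpha_m$, where $\alpha_m$ has {\it frequency} $m$: its coefficients depend on $\theta$ through the factor $e^{\ii\langle m,\theta\rangle}$.
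Let $\sigma_m$ be the pullback by the map
\begin{align*}
(x,\theta,h)\mapsto(x+hm/2,\ \theta,\ h),
\end{align*}
expanded in powers of $h$.
Note that it sends $dx_i$ to $dx_i+m_i\,dh/2$.
If $\del_m := \sum_i m_i\,\del/\del x_i$ and $\iota_m$ is the contraction with $\del_m$, then
\begin{align}\label{eq_sigma}
\sigma_m=\left(1+\tfrac12\,dh\wedge\iota_m\right)\exp\left(\tfrac h2\,\del_m\right).
\end{align}
Being a pullback, $\sigma_m$ respects wedge products and commutes with $D$.
It also commutes with $d_\theta$, preserves frequencies, and satisfies $\sigma_l\sigma_m=\sigma_{l+m}$.
We define
\begin{align}\label{eq_star}
\alpha\star\beta := \sum_{l,m\in\Z^n}\sigma_m\alpha_l\wedge\sigma_{-l}\beta_m .
\end{align}
In degree zero this is the Moyal-Weyl product.
In general it is a formal version of the usual crossed product of differential forms by a group of diffeomorphisms (compare \cite[Chapter III]{Connes}).

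\begin{lem}\label{lem_star}
Formula \eqref{eq_star} defines an associative $\C[[h]]$-bilinear product on $\A$ with unit $1$, which becomes the wedge product on setting $h=dh=0$.
The operators $D$ and $d_\theta$ are odd derivations for $\star$.
In degree zero we have $(a\star b)^*=b^*\star a^*$, where $h^*=h$.
\end{lem}

\begin{proof}
By \eqref{eq_sigma}, each Taylor coefficient of $\sigma_m$ is a differential operator depending polynomially on $m$.
Fourier components decrease rapidly with all their derivatives, so each Taylor coefficient of \eqref{eq_star} converges absolutely in $C^\infty$.
The sum is independent of the chart because frequencies transform as tangent vectors.
If $\alpha,\beta,\gamma$ have frequencies $l,m,q$, then both bracketings of $\alpha\star\beta\star\gamma$ equal
\begin{align*}
\sigma_{m+q}\alpha\wedge\sigma_{q-l}\beta\wedge\sigma_{-l-m}\gamma .
\end{align*}
The Leibniz rules hold term by term, since $D$ and $d_\theta$ preserve frequencies and commute with every $\sigma_m$.
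The other statements are immediate from \eqref{eq_star} and $(a_l)^*=(a^*)_{-l}$.
\end{proof}

\subsection{The trace functional}\label{subsec_trace}

For $\alpha\in\A$ we put
\begin{align*}
\tau(\alpha) := \int_X\tr\alpha\wedge e^{\omega}\ \in\ \C[[h]]\oplus dh\,\C[[h]],
\end{align*}
where $\int_X dh\wedge\gamma := dh\int_X\gamma$.
Since $\dim X$ is even, for $\alpha$ of even degree the value $\tau(\alpha)$ lies in $\C[[h]]$ and can be computed after setting $dh=0$.
By Stokes' theorem,
\begin{align}\label{eq_stokes}
\tau(D\alpha)=dh\,\frac{\del}{\del h}\tau(\alpha).
\end{align}
The shifts $\sigma_m$ do not preserve $\omega$, and for this reason $\tau$ is not quite a graded trace.
The next lemma is the key step.

\begin{lem}\label{lem_comm}
For homogeneous $\alpha,\beta\in\A$ we have
\begin{align*}
\tau\left(\alpha\star\beta-(-1)^{|\alpha||\beta|}\beta\star\alpha\right)
=-\ii\,dh\;\tau\left((d_\theta\alpha)\star\beta\right).
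\end{align*}
\end{lem}

\begin{proof}
Both sides are additive in $\alpha$.
By a partition of unity on $B$, we may assume that $\alpha$ is supported over a compact subset of a chart.
For forms with such support, $\int_X$ is invariant under every $\sigma_m$.
Indeed, in \eqref{eq_sigma} the $x$-derivatives integrate to zero, and a form in the image of $\iota_m$ has no component of top degree along $X$.

Only terms of total frequency zero survive integration in $\theta$.
By \eqref{eq_star}, these are
\begin{align*}
\gamma(l) := \tr(\alpha_l\star\beta_{-l})&=\sigma_{-l}\tr(\alpha_l\wedge\beta_{-l}),\\
(-1)^{|\alpha||\beta|}\tr(\beta_{-l}\star\alpha_l)&=\sigma_{l}\tr(\alpha_l\wedge\beta_{-l})=\sigma_{2l}\gamma(l).
\end{align*}
We have $\sigma_{-2l}\,\omega=\omega-dh\wedge\langle l,d\theta\rangle$.
So, by the invariance of the integral, the left hand side of the lemma equals
\begin{align*}
\sum_l\int_X\gamma(l)\wedge\left(e^\omega-\sigma_{-2l}\,e^\omega\right)
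=dh\sum_l\int_X\langle l,d\theta\rangle\wedge\gamma(l)\wedge e^\omega .
\end{align*}
This is the right hand side, because $d_\theta\alpha_l=\ii\langle l,d\theta\rangle\wedge\alpha_l$.
\end{proof}

\begin{prop}\label{prop_formal}
Let $u\in M_N(C^\infty(X))[[h]]$ satisfy $u\star u=1$, and write $(1+u)/2=\sum_j h^jp_j$.
Then for every $j\ge0$,
\begin{align*}
\tau(p_j)=\frac{(\ii)^j}{j!}\int_X\tr\left(p_0(dp_0)^{2j}\right)\wedge e^\omega .
\end{align*}
\end{prop}

\begin{proof}
Until the last paragraph of the proof, all products and powers are taken with respect to $\star$.
Put
\begin{align*}
I_j := \tau\left(u(Du)^{2j}\right)\in\C[[h]],\qquad \eta := d_\theta u,\qquad \xi := Du-\eta .
\end{align*}
Applying $D$ and $d_\theta$ to $u^2=1$, we see that $Du$, $\eta$ and $\xi$ anticommute with $u$.
Therefore $\beta := u(Du)^{2j+1}$ satisfies
\begin{align*}
\tfrac12(u\beta-\beta u)=(Du)^{2j+1}=D\left(u(Du)^{2j}\right).
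\end{align*}
Apply $\tau$, and use Lemma \ref{lem_comm} on the left and \eqref{eq_stokes} on the right.
This gives
\begin{align}\label{eq_J}
\frac{dI_j}{dh}=-\frac{\ii}{2}\,\tau(\eta\beta)=\frac{\ii}{2}\,J,
\qquad J := \tau\left(u\,\eta\,(Du)^{2j+1}\right).
\end{align}

We claim that $J=I_{j+1}/2$.
Expand $I_{j+1}$ as the sum of the terms $\tau(u\,w_1\cdots w_{2j+2})$ with each $w_s\in\{\xi,\eta\}$.
They have even degree, so we may set $dh=0$, and then $\tau$ is a graded trace by Lemma \ref{lem_comm}.
Moving $w_{2j+2}$ to the front gives a sign $-1$, and moving it past $u$ gives another.
So each term is invariant under cyclic permutations of the $w_s$.
It follows that, for any fixed $s$, the terms with $w_s=\eta$ add up to $J$.
Next, when $dh=0$, the form $\xi$ involves only the $dx_i$, the form $\eta$ involves only the $d\theta_i$, and the shifts fix all the $dx_i$ and $d\theta_i$.
Every monomial of $e^\omega$ has as many factors $dx_i$ as factors $d\theta_i$.
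Hence a term vanishes unless exactly $j+1$ of the $w_s$ are $\eta$.
Summing over $s$, we get $(2j+2)J=(j+1)I_{j+1}$, as claimed.

Now \eqref{eq_J} reads $dI_j/dh=(\ii/4)I_{j+1}$.
So the $j$-th derivative of $I_0=\tau(u)$ at $h=0$ is $(\ii/4)^jI_j(0)$.
For $j\ge1$ this derivative is also $2\,j!\,\tau(p_j)$.
At $h=dh=0$ the product is the wedge product and $u=2p_0-1$.
Since $\tr\left((dp_0)^{2j}\right)=0$ for $j \ge 1$, we have
\begin{align*}
I_j(0)=2\cdot4^j\int_X\tr\left(p_0(dp_0)^{2j}\right)\wedge e^\omega\qquad(j\ge1).
\end{align*}
This proves the formula for $j\ge1$.
For $j=0$ it is the definition of $\tau$.
\end{proof}

\subsection{The comparison with lattice operators}

For $f,g\in M_N(C^\infty(X))$, write $f\star g=\sum_j h^jC_j(f,g)$.

\begin{lem}\label{lem_op}
For $f,g\in M_N(C^\infty(X))$ and every integer $r\ge1$, the following hold.
\begin{enumerate}
\item $\phi^k(f)=O(1)$.
\item $\phi^k(f)\phi^k(g)=\sum_{j<r}k^{-j}\phi^k(C_j(f,g))+O(k^{-r})$.
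\item $\Tr\phi^k(f)=(k/2\pi)^n\,\tau(f)+O(k^{-\infty})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a Riemannian metric on $B$, with distance function $\rho$.
By compactness, $\|\hat f_m(x)\|=O((1+|m|)^{-s})$ for every $s$, uniformly in $x\in B$ and $m\in\Lambda_x$.
The vector $m=k(b-c)$ at the midpoint of $b$ and $c$ satisfies $\rho(b,c)\le C|m|/k$ for a constant $C$.
This is clear in local coordinates when $|m|/k$ is small, and otherwise it follows from the compactness of $B$.
Hence
\begin{align}\label{eq_decay}
\|\phi^k(f)_{bc}\|\le C_s\,(1+k\rho(b,c))^{-s}\quad\text{for every }s.
\end{align}
Taking $s=n+1$, we see that the sums of the norms of the blocks along each row and column are bounded uniformly in $k$.
Schur's test gives (1).

(2) Choose finitely many compact convex sets, each contained in a member of $\mathcal U$, whose interiors cover $B$.
Choose $\epsilon>0$ so that every $\epsilon$-ball lies in one of them.
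Given $c\in B_k$, let $Q$ be one of these sets containing the $\epsilon$-ball about $c$.
We compare the $(b,c)$-blocks of the two sides; all estimates are uniform in $b$ and $c$.

If $b\notin Q$, both blocks are $O(k^{-\infty})$ by \eqref{eq_decay}.
Let $b\in Q$.
In the sum $\sum_a\phi^k(f)_{ba}\phi^k(g)_{ac}$, the points $a\notin Q$ contribute $O(k^{-\infty})$ for the same reason.
Putting $x=(b+c)/2$, $l=k(b-a)$ and $m=k(a-c)$, the rest of the sum is the value at $h=1/k$ of
\begin{align*}
\sum_{\substack{l+m=k(b-c)\\ c+m/k\in Q}}\hat f_l(x+hm/2)\,\hat g_m(x-hl/2).
\end{align*}
For $0\le h\le1/k$ the arguments stay in $Q$, and every $h$-derivative of the summand decreases rapidly in $(l,m)$.
So replacing each summand by its Taylor polynomial of degree $r-1$ at $h=0$ causes a total error $O(k^{-r})$.
The condition $c+m/k\in Q$ excludes only frequencies $m$ of length at least a fixed multiple of $k$, so it can now be dropped at a cost of $O(k^{-\infty})$.
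By \eqref{eq_star}, what remains is the $(b,c)$-block of $\sum_{j<r}k^{-j}\phi^k(C_j(f,g))$.

Thus the error in (2) has blocks of size $O(k^{-r})$, and hence norm $O(k^{n-r})$.
Apply this with $r+n$ in place of $r$, and bound the additional terms by (1).

(3) We have $\Tr\phi^k(f)=\sum_{b\in B_k}\tr\hat f_0(b)$ and $\tau(f)=(2\pi)^n\int_B\tr\hat f_0\,|dx|$.
A partition of unity reduces the claim to
\begin{align*}
\sum_{b\in\frac1k\Z^n}\varphi(b)=k^n\int_{\R^n}\varphi\,dx+O(k^{-\infty})
\qquad\text{for }\varphi\in C_c^\infty(\R^n),
\end{align*}
which follows from the Poisson summation formula.
\end{proof}

\subsection{The proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $u_0 := f|f|^{-1}$.
The element $w := u_0\star u_0-1$ is self-adjoint, is divisible by $h$, and $\star$-commutes with $u_0$.
So the usual binomial series (compare \cite{Fedosov}),
\begin{align*}
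u=\sum_{j\ge0}h^ju_j := u_0\star\sum_{j\ge0}\binom{-1/2}{j}w^{\star j},
\end{align*}
satisfies $u^*=u$ and $u\star u=1$.
Consider the self-adjoint operators
\begin{align*}
F_k := \phi^k(f),\qquad U_k := \sum_{j=0}^nk^{-j}\phi^k(u_j).
\end{align*}

First we count the positive eigenvalues of $U_k$.
By Lemma \ref{lem_op} (1) and (2), we have $U_k^2=1+O(k^{-n-1})$.
So each of the $O(k^n)$ eigenvalues of $U_k$ is within $O(k^{-n-1})$ of $1$ or $-1$.
Writing $(1+u)/2=\sum_jh^jp_j$, we obtain
\begin{align}\label{eq_count}
\rank E_{>0}(U_k)
&=\Tr\frac{1+U_k}{2}+O(k^{-1})\\
&=\sum_{j=0}^n\frac{k^{n-j}}{(2\pi)^n}\,\tau(p_j)+O(k^{-1})\notag\\
&=\int_X ch(f)\,e^{k\omega/2\pi}+O(k^{-1}).\notag
\end{align}
The second equality is Lemma \ref{lem_op} (3), and the third is Proposition \ref{prop_formal} together with \eqref{eq_ch}.
The last integral is an integer by \eqref{eq_top}, so the last error term vanishes for large $k$.

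It remains to compare $F_k$ with $U_k$, which we do by the standard inertia argument (compare \cite{OS}).
Choose a constant $\delta>0$ with $|f|>\delta$ everywhere, and let $g := (|f|-\delta)^{1/2}$, a smooth self-adjoint function.
We have $fu_0=u_0f=\delta+g^2$, so Lemma \ref{lem_op} gives
\begin{align*}
F_kU_k+U_kF_k=2\delta+2\phi^k(g)^2+O(k^{-1}).
\end{align*}
For large $k$, this operator and $U_k^2$ are both positive definite.
Then $A_t := (1-t)U_k+tF_k$ satisfies $A_tU_k+U_kA_t>0$ for all $t\in[0,1]$.
A vector $v\in\ker A_t$ has $\langle v,(A_tU_k+U_kA_t)v\rangle=0$, so $v=0$.
Thus $A_t$ is a path of invertible self-adjoint matrices from $U_k$ to $F_k$, and $\rank E_{>0}(F_k)=\rank E_{>0}(U_k)$.
The theorem now follows from \eqref{eq_count} and \eqref{eq_top}.
\end{proof}

\begin{rem}
The equality between the rank and the integral does not depend even on Fact \ref{fact_AH}.
By \eqref{eq_count}, the integers $r_k := \rank E_{>0}(U_k)$ differ by $O(k^{-1})$ from a polynomial $P(k)$ of degree at most $n$.
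Their $(n+1)$-st finite differences are integers tending to zero, so they vanish for large $k$.
Hence $r_k$ is eventually a polynomial in $k$, and this polynomial must be $P$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Adams}
D.~H. Adams,
\emph{On the continuum limit of fermionic topological charge in lattice gauge theory},
J. Math. Phys. \textbf{42} (2001), 5522--5533.

\bibitem{AFFMOY}
S.~Aoki, H.~Fukaya, M.~Furuta, S.~Matsuo, T.~Onogi and S.~Yamaguchi,
\emph{The index of lattice Dirac operators and $K$-theory},
arXiv:2407.17708.

\bibitem{AH}
M.~F. Atiyah and F.~Hirzebruch,
\emph{Riemann-Roch theorems for differentiable manifolds},
Bull. Amer. Math. Soc. \textbf{65} (1959), 276--281.

\bibitem{CD}
P.~Chen and V.~Dolgushev,
\emph{A simple algebraic proof of the algebraic index theorem},
arXiv:math/0408210.

\bibitem{Connes}
A.~Connes,
\emph{Noncommutative geometry},
Academic Press, 1994.

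\bibitem{Elliott}
G.~A. Elliott,
\emph{On the $K$-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group},
in: Operator algebras and group representations, Vol.~I, Pitman, 1984, 157--184.

\bibitem{Fedosov}
B.~Fedosov,
\emph{Deformation quantization and index theory},
Akademie Verlag, 1996.

\bibitem{FM}
M.~Furuta and S.~Matsuo,
\emph{The index of mesoscopic Wilson--Dirac operators: I},
arXiv:2611.08266.

\bibitem{Getzler}
E.~Getzler,
\emph{Cartan homotopy formulas and the Gauss-Manin connection in cyclic homology},
Israel Math. Conf. Proc. \textbf{7} (1993), 65--78.

\bibitem{HKY}
M.~D. Hamilton, Y.~Karshon and T.~Yoshida,
\emph{Integral-integral affine geometry, geometric quantization, and Riemann--Roch},
arXiv:2411.10348.

\bibitem{Kubota}
Y.~Kubota,
\emph{The index theorem of lattice Wilson--Dirac operators via higher index theory},
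arXiv:2009.03570.

\bibitem{NT}
R.~Nest and B.~Tsygan,
\emph{Algebraic index theorem},
Comm. Math. Phys. \textbf{172} (1995), 223--262.

\bibitem{OS}
A.~Ostrowski and H.~Schneider,
\emph{Some theorems on the inertia of general matrices},
J. Math. Anal. Appl. \textbf{4} (1962), 72--84.

\bibitem{PSB}
E.~Prodan and H.~Schulz-Baldes,
\emph{Bulk and boundary invariants for complex topological insulators: from $K$-theory to physics},
Springer, 2016; arXiv:1510.08744.

\bibitem{Streda}
P.~St\v{r}eda,
\emph{Theory of quantised Hall conductivity in two dimensions},
J. Phys. C \textbf{15} (1982), L717--L721.

\bibitem{MakotoY}
Makoto Yamashita,
\emph{Monodromy of the Gauss--Manin connection for deformation by group cocycles},
arXiv:1207.6687.

\bibitem{Ydq}
Mayuko Yamashita,
\emph{A new construction of strict deformation quantization for Lagrangian fiber bundles},
arXiv:2003.06732.

\bibitem{Y}
Mayuko Yamashita,
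\emph{A lattice version of the Atiyah-Singer index theorem},
Comm. Math. Phys. \textbf{385} (2021), 495--520; arXiv:2007.06239.

\bibitem{Yashinski}
A.~Yashinski,
\emph{The Gauss-Manin connection and noncommutative tori},
arXiv:1210.4531.

\end{thebibliography}

\end{document}
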